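\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\TR}{\mathsf{TR}}
\newcommand{\BL}{\mathsf{BL}}
\newcommand{\nx}{\mathsf{x}}
\newcommand{\ny}{\mathsf{y}}
\newcommand{\dep}{\mathsf{depth}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\jumps}{\mathsf{jumps}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\Conf}{\mathcal{C}}
\newcommand{\Env}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}

\title{Distance Labeling for Permutation Graphs\\ up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertices of a permutation graph are the elements of a permutation, and its edges are the inversions.
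A distance labeling scheme gives every vertex a bitstring, so that the two strings of any two vertices determine the distance between them.

For permutation graphs on $n$ vertices, Bazzaro and Gavoille [Discret.\ Math.\ 309(11)] proved that labels need $3\log n-\Oh(\log\log n)$ bits, and Gawrychowski and Janczewski [ICALP 2025] achieved $3\log n+\Oh(\log\log n)$ bits.
We remove the second-order term from both bounds, showing that the optimal length is $3\log n\pm\Oh(1)$.
Our scheme uses $3\lceil\log n\rceil+5$ bits and answers queries in constant time.
The main contribution is the lower bound: every scheme uses $\Omega(n^3)$ distinct labels, even for connected graphs.
\end{abstract}

\section{Introduction}

Take $n$ points in the plane with distinct coordinates, and join two of them whenever the segment between them has negative slope.
The graphs obtained in this way are the permutation graphs.
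They are also the intersection graphs of segments with endpoints on two parallel lines, and a representation can be found in linear time~\cite{MS}.
We ask how many bits per vertex are needed to store the distances of such a graph in a distributed way.

\paragraph{Informative labeling schemes.}
In a labeling scheme~\cite{KNR,Peleg}, a query about two vertices must be answered from two strings, called labels, that were assigned to these vertices in advance.
The graph itself is not available at query time.
The size of a scheme is the length of its longest label.

\paragraph{Distance labelings.}
For distance queries the size depends strongly on the class of graphs.
It is $\Theta(n)$ for general graphs~\cite{GPPR} and $(1/4+o(1))\log^2 n$ for trees~\cite{AGHP,FGNW}.
For interval graphs, Gavoille and Paul~\cite{GP} proved a lower bound of $3\log n-\Oh(\log\log n)$, and He and Wu~\cite{HW} gave a scheme of size $3\log n+\log\log n+\Oh(1)$.

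\paragraph{Distance labeling for permutation graphs.}
The first scheme, of size $\Oh(\log^2 n)$, is due to Katz, Katz, and Peleg~\cite{KKP}.
Bazzaro and Gavoille~\cite{BG} reduced this to $9\log n+\Oh(1)$ for connected graphs, and proved a lower bound of $3\log n-\Oh(\log\log n)$.
Gawrychowski and Janczewski~\cite{GJ} matched the leading term.
Their labels have $3\log n+\Oh(\log\log n)$ bits in general and $3\log n+\Oh(1)$ bits for connected graphs.
This leaves the number of distinct labels undetermined by a polylogarithmic factor.
We determine it up to a constant factor.

\begin{theorem}\label{th:main}
The optimal size of a distance labeling scheme for permutation graphs with $n$ vertices is $3\log n\pm\Oh(1)$. More precisely:
\begin{enumerate}
\item[(a)] There is a scheme of size at most $3\lceil\log n\rceil+5$.
Its decoder works in constant time, and its labels can be computed from the permutation in $\Oh(n)$ time.
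\item[(b)] Every scheme, even one for connected permutation graphs only, uses $\Omega(n^3)$ distinct labels, and so has size at least $3\log n-\Oh(1)$.
\end{enumerate}
\end{theorem}

Part (a) is a modest refinement of~\cite{GJ}, for which we give a short direct proof.
Most of the paper is devoted to part (b).

\paragraph{On second-order terms.}
Bounds that are tight up to an additive constant are known for adjacency in trees~\cite{ADK} and in general graphs~\cite{AKTZ}.
For distances, a negative $\log\log n$ term can be the truth.
Caterpillars are permutation graphs with an obvious scheme of size $2\log n+\Oh(1)$, yet Alstrup, G{\o}rtz, Halvorsen, and Porat~\cite{AGHP} showed that their optimal size is $2\log n-\Theta(\log\log n)$.
Their encoder shifts all positions along the path so that the few crowded positions get short descriptions.
By Theorem~\ref{th:main}, no method saves an unbounded number of bits on all permutation graphs.

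\paragraph{Related works.}
Describing a vertex by a layer number and positions in a total order is the approach of~\cite{GP,BG,GJ}.
We obtain these numbers from a tree of greedy jumps, as was done for interval graphs in~\cite{HMNWW,HW}.
Spreading many hard pieces along a long path is the idea of the lower bounds in~\cite{GP,BG,AGHP}.
Two more ideas come from other areas.
Periodic words with very different periods have only short common subsequences, as used by Bukh and Ma~\cite{BM}.
Conditioning on random samples makes further samples almost independent, which is known as pinning~\cite{Montanari,RT}.
We prove the versions that we need.

\section{Overview and organisation}

Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:upper} describes the scheme, in which a vertex stores one depth and two preorder numbers in a tree with $2n$ nodes.

For the lower bound we view a vertex in the same way: it has a \emph{height} and a position in each of two linear orders.
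Distances reveal differences of heights, and whether one vertex is smaller than another in all three coordinates.
To realise this in a graph, we pay $\Oh(\Delta)$ auxiliary vertices whenever two vertices that are consecutive in one of the orders differ in height by $\Delta$.
So we can afford large changes of height only rarely.

Our hard instance is recursive.
At each level we take $c$ copies of a smaller instance and lift each of them to one of $K$ heights at random.
We then interleave the copies in the two orders according to two random words over the alphabet $[c]$.
The parameters grow quickly with the depth, so the frequent changes of height are the small ones.

Let $X$ be the label of a random vertex.
We reveal the instance level by level and show that the conditional entropy of $X$ keeps dropping.
The heights account for $\log K$ bits, each of the two words for $\log c$ bits, and the copy containing the vertex for another $\log c$ bits.
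Together with the innermost instance, this adds up to $3\log n-\Oh(1)$.

The difficulty is that the number of levels is unbounded, so we cannot lose even a constant number of bits per level.
Section~\ref{sec:words} constructs words for which the loss tends to zero.
Such a word consists of pieces, and each piece uses only $k\ll c$ random letters.
A counting argument shows that the choice of these letters is worth $\log(c/k)-o(1)$ bits.
Within a piece the letters repeat with a random period.
Pieces with different periods can share only about a $1/k$ fraction of their labels, which gives the remaining $\log k-o(1)$ bits.
Section~\ref{sec:lower} builds the graph and adds up the levels.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary and $[n]=\{1,\ldots,n\}$.

\paragraph{Permutation graphs.}
A vertex is a point $p=(p_x,p_y)$, and no two points share a coordinate.
We write $\TR_p$ for the set of points larger than $p$ in both coordinates, and $\BL_p$ for those smaller in both.
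All remaining points are the neighbours of $p$.
Distance in the graph is denoted by $d(\cdot,\cdot)$, and is $\infty$ between components.

\paragraph{Labeling schemes.}
The encoder assigns a label $\ell(v)$ to each vertex.
One decoder, common to all graphs with $n$ vertices, must compute $d(u,v)$ from $\ell(u),\ell(v)$ for $u\neq v$.
Running times refer to the word RAM.
The lower bound makes no computational assumptions.

\paragraph{Entropy.}
All random variables take finitely many values.
We write $H$ for entropy and $I$ for mutual information.
Besides the chain rule, we use the following standard facts and their conditional versions.
\begin{enumerate}
\item[(E1)] If $T_1,\ldots,T_m$ are independent, then $\sum_i I(Z;T_i)\le I(Z;T_1,\ldots,T_m)$.
\item[(E2)] Let $\Gamma>1$.
At a random outcome $(x,z)$ of $(X,Z)$, the ratio $\Pr[X=x\mid Z=z]/\Pr[X=x]$ is below $1/\Gamma$ with probability at most $1/\Gamma$.
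It is above $\Gamma$ with probability at most $(I(X;Z)+1)/\log\Gamma$, because its logarithm has mean $I(X;Z)$ and negative part of mean at most $1$.
\item[(E3)] (Pinsker's inequality.) The joint law of $(X,X')$ and the product of its marginals differ by at most $\sqrt{I(X;X')/2}$ on every event.
\end{enumerate}

\section{Scheme of Size $3\lceil\log n\rceil+5$}\label{sec:upper}

\subsection{Connected graphs}

Consider a connected graph given by $m$ points in $[m]^2$.
Create nodes of two types, $\nx(1)<\dots<\nx(m)$ and $\ny(1)<\dots<\ny(m)$.
Nodes of different types are incomparable.
The \emph{nodes of} a point $v$ are $\nx(v_x)$ and $\ny(v_y)$.
Define
\[
\phi(\nx(i))=\ny(\max\{p_y:p_x\le i\}),\qquad \phi(\ny(i))=\nx(\max\{p_x:p_y\le i\}).
\]
This map is monotone, and by connectivity it increases every index $i<m$.
Let $\jumps(\xi,\zeta)$ be the least $j\ge0$ with $\phi^j(\xi)\ge\zeta$.

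\begin{lemma}\label{lem:ball}
If $v\in\TR_u$, then $d(u,v)=1+\min\jumps(\xi,\zeta)$, where $\xi$ ranges over the nodes of $u$ and $\zeta$ over the nodes of $v$.
\end{lemma}
\begin{proof}
Let $N_j$ be the ball of radius $j$ around $u$, and let $x_j,y_j$ be the largest coordinates occurring in it.
A point $p$ is outside $N_{j+1}$ exactly when $N_j\subseteq\BL_p\cup\TR_p$.
As $N_j$ is connected and no edge joins these two quadrants, it then lies in just one of them.
Hence a point $p\notin\BL_u$ belongs to $N_{j+1}$ if and only if $p_x\le x_j$ or $p_y\le y_j$.

Points of $\BL_u$ do not affect the maxima, so $y_{j+1}$ is the largest $p_y$ among the points with $p_x\le x_j$ or $p_y\le y_j$.
The second alternative can be dropped, since the highest point of $N_j$ satisfies the first.
Thus $\ny(y_{j+1})=\phi(\nx(x_j))$, and symmetrically $\nx(x_{j+1})=\phi(\ny(y_j))$.
So $\nx(x_j),\ny(y_j)$ are the images of the nodes of $u$ under $\phi^j$, and we apply the criterion above to $p=v$.
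\end{proof}

Form a tree with root $\nx(m)$ in which every other node $\xi$ has parent $\phi(\xi)$.
The $\nx$-nodes are those of even depth.
Let $\pre$ be the preorder numbering from $0$, with children visited in increasing order.
By monotonicity, of two nodes of the same type the shallower one is larger, and at equal depths the order agrees with $\pre$.

\begin{lemma}\label{lem:jumps}
Let $g=\dep(\xi)-\dep(\zeta)$.
If $g<0$, then $\jumps(\xi,\zeta)=|g|\bmod 2$.
Otherwise $\jumps(\xi,\zeta)$ is $g$ when $\pre(\xi)\ge\pre(\zeta)$, and $g+2$ when $\pre(\xi)<\pre(\zeta)$.
\end{lemma}
\begin{proof}
If $g<0$, then the one of $\xi,\phi(\xi)$ that has the type of $\zeta$ is shallower than $\zeta$ or equals $\ny(m)$, so it is at least $\zeta$.
If $g\ge0$, then fewer than $g$ jumps end deeper than $\zeta$.
After $g$ jumps we are at the ancestor of $\xi$ at the depth of $\zeta$, which is at least $\zeta$ exactly when $\pre(\xi)\ge\pre(\zeta)$.
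If it is not, two more jumps reach a shallower node of the same type, or $\ny(m)$.
\end{proof}

We have $\phi(\nx(v_x))\ge\ny(v_y)$ and $\phi(\ny(v_y))\ge\nx(v_x)$, so the depths of the two nodes of $v$ differ by exactly one.
The label of $v$ consists of their two preorder numbers and the smaller depth, each on $\lceil\log m\rceil+1$ bits.
Parity tells which node has the smaller depth.
The decoder first compares the coordinates of the two points.
It returns $1$ if they are adjacent, and uses Lemmas~\ref{lem:ball} and~\ref{lem:jumps} otherwise.

\subsection{Disconnected graphs}

Let $b=\lceil\log n\rceil$.
Fewer than $2^{b-i+1}$ components have a size $m$ with $\lceil\log m\rceil=i$.
A vertex of such a component stores the string $0^{b-i}1$, then the index of its component among these on $b-i+1$ bits, and then its label within the component.
The length is $2(b-i+1)+3(i+1)\le 3b+5$.
The position of the first $1$ and the total length locate all fields in constant time.
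The decoder returns $\infty$ unless the first two fields of both labels agree.
Components occupy intervals of both coordinates, and $\phi$ is given by prefix maxima, so encoding takes linear time.
This proves Theorem~\ref{th:main}(a).

\section{Words That Are Hard to Label}\label{sec:words}

\subsection{Mixtures with small overlaps}

We start with a general inequality.
It says that if distributions of different ranks overlap little, then a sample carries much information about its distribution.
The overlap has to be bounded in one direction only.

\begin{lemma}\label{lem:mix}
Let $\mu_\theta$ be the law of $X$ given $\Theta=\theta$.
Suppose that every $\theta$ has a positive integer rank $r(\theta)$ and a possibly empty set $F_\theta$, such that:
\begin{enumerate}
\item $\mu_{\theta'}(F_\theta\cap F_{\theta'})\le\rho$ whenever $r(\theta)<r(\theta')$;
\item $\Pr[r(\Theta)=i,\ X\in F_\Theta]\le\gamma$ for every $i$;
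\item $\Pr[X\notin F_\Theta]\le\eps^2$, where $0<\eps\le1/4$.
\end{enumerate}
Then $I(X;\Theta)\ge(1-2\eps)\log\frac{1}{\rho+3\sqrt\gamma}-\Oh(\sqrt\eps)$.
\end{lemma}
\begin{proof}
Let $G$ be the event that $X\in F_\Theta$ and $\mu_\Theta(F_\Theta)\ge1-\eps$.
By Markov's inequality, $\Pr[G]\ge1-2\eps$.
Let $I'$ be the mutual information of $X$ and $\Theta$ under the law conditioned on $G$.
The indicator of $G$ has entropy $\Oh(\sqrt\eps)$, so $I(X;\Theta)\ge(1-2\eps)I'-\Oh(\sqrt\eps)$.

From now on condition on $G$, and write $\mu'_\theta$ for the new law of $X$ given $\theta$.
It is supported on $F_\theta$, and $\mu'_{\theta'}(F_\theta)\le\rho/(1-\eps)$ whenever $r(\theta)<r(\theta')$.
Write $r=r(\Theta)$, $\pi_i=\Pr[r=i]\le2\gamma$ and $\Pi_i=\Pr[r\ge i]$.
Let $\nu_i$ be the law of $X$ given $r\ge i$.
Then
\[
I'=\Ex\log\frac{\mu'_\Theta(X)}{\nu_r(X)}+\sum_{i\ge2}\Pi_i\,\Ex\Big[\log\frac{\nu_i(X)}{\nu_{i-1}(X)}\;\Big|\;r\ge i\Big].
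\]
Each expectation in the sum is a Kullback--Leibler divergence, hence non-negative.
By Jensen's inequality, the first term is at least
\[
-\log\Ex\,\nu_r(F_\Theta)\ \ge\ -\log\Big(\frac{\rho}{1-\eps}+\sum_i\frac{\pi_i^2}{\Pi_i}\Big).
\]
The ranks with $\Pi_i\le\sqrt\gamma$ have total probability at most $\sqrt\gamma$, and the others have $\pi_i/\Pi_i\le2\sqrt\gamma$.
So the last sum is at most $3\sqrt\gamma$, and $I'\ge\log\frac{1-\eps}{\rho+3\sqrt\gamma}$.
\end{proof}

\subsection{The random word}

Let $z$ be a sufficiently large even integer, and put
\[
k=2^z,\qquad Q=2^{\sqrt k},\qquad R=2^{z^{20}},\qquad \Lambda=k^{2R+1}.
\]
For a power of two $c$ with $k\le c\le Q$, put also
\[
P=Qc/k,\qquad w=P\Lambda,\qquad S=w^{30}.
\]
All these numbers are powers of two.
Note that $P\ge Q$, $\log P=\Oh(\sqrt k)$ and $\log S\le2^{z^{21}}$.

Split the alphabet $[c]$ into $k$ equal intervals, called \emph{classes} and numbered in increasing order.
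A \emph{random $(z,c)$-word} $\alpha\in[c]^w$ consists of $Q$ \emph{strips}, each made of $c/k$ \emph{pieces} of length $\Lambda$.
So there are $P$ pieces.
The word is defined by the following independent uniform choices.
\begin{itemize}
\item For each strip and each class, choose a bijection between the pieces of the strip and the letters of the class.
Let $\sigma$ be the collection of these bijections.
It gives each piece $k$ letters $\chi_1<\dots<\chi_k$, one from each class.
\item For each piece $p$, choose a rank $r_p\in[R]$.
The piece is $(\chi_1^h\chi_2^h\cdots\chi_k^h)^{k^{2r_p}}$, where $h=k^{2(R-r_p)}$.
Thus it has $k^{2r_p}$ \emph{periods}, each made of $k$ \emph{runs} of equal length.
\end{itemize}
The word carries the same information as $(\sigma,r)$, where $r=(r_p)_p$.
In every strip all letters occur equally often.

Now we describe what a labeling of such a word provides.
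Let $\Env$ be a random variable that determines $\alpha$ and another variable $Z$.
One should think of $\Env$ as the whole labeled graph, and of $Z$ as what has been revealed so far.
A \emph{sample} is a triple $\hat X=(X,A,Y)$ of a label, a position in the word, and a second coordinate.
Its letter is $\alpha(A)$, and its class is the class of that letter.
We assume the following about samples $\hat X,\hat X_1,\ldots,\hat X_S$.
\begin{enumerate}
\item[(S1)] Given $\Env$, they are independent and identically distributed, and $(A,Y)$ is uniform on $[w]\times[k^3]$.
\item[(S2)] The letter $\alpha(A)$ is a function of $(X,Z)$.
\item[(S3)] There is a relation $\prec$ on labels, depending only on $Z$, such that any two samples satisfy
\[
\big(\alpha(A)<\alpha(A'),\ A<A',\ Y<Y'\big)\ \Longrightarrow\ X\prec X'\ \Longrightarrow\ \big(A\le A',\ Y\le Y'\big).
\]
\end{enumerate}

\begin{lemma}\label{lem:word}
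If $\alpha$ is a random $(z,c)$-word, (S1)--(S3) hold, and $I(Z;\alpha)\le Q$, then
\[
H(X\mid Z)\ \ge\ H(X\mid Z,\alpha,\hat X_1,\ldots,\hat X_S)+\log c-\Oh(1/z).
\]
\end{lemma}

The implied constant is absolute; in particular, it does not depend on the number of labels.
The rest of this section proves the lemma.
Denote the entropy on the right by $h^*$.

\subsection{Revealing the letters}

Let $p=\lceil A/\Lambda\rceil$ be the piece of a sample, and call $q=\lceil Y/k\rceil\in[k^2]$ its \emph{band}.
Given $\Env$, the piece, the class and $Y$ are independent and uniform.
Put $\bar X=(X,p,q)$ and $s=z^9P$, and write $\bar X_{\le u}$ for $(\bar X_1,\ldots,\bar X_u)$.
We first show that pieces and bands come almost for free.

\begin{property}\label{prop:locate}
$H(\bar X_{\le s}\mid Z)\le s\,\big(H(X\mid Z)+\Oh(1/z)\big)$.
\end{property}
\begin{proof}
By the chain rule, it suffices to show that $\psi(u)=H(p,q\mid X,Z,\bar X_{\le u})$ has average $\Oh(1/z)$ over $0\le u<s$.
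Let $\tilde p$ and $\tilde q$ be the largest piece and the largest band among those of the first $u$ samples whose label is $\prec X$, or $0$ if there are none.
They are functions of $(X,Z,\bar X_{\le u})$, and $\tilde p\le p$, $\tilde q\le q$ by (S3).

Fix $\eta,\lambda\ge1/k$.
Call one of the $u$ samples a \emph{witness} if its class and its second coordinate are smaller than those of $\hat X$, and its position is in $[A-\lambda\Lambda,A)$.
The label of a witness is $\prec X$.
Except with probability $\Oh(\eta+\lambda/P)$, at least $\eta k$ classes are below that of $\hat X$, at least $\eta k^3$ values are below $Y$, and $A>\lambda\Lambda$.
Periods have length at most $\Lambda/k^2$, so in this case at least $\eta\lambda\Lambda/2$ positions of the interval have a smaller class.
Therefore
\begin{equation}\label{eq:witness}
\Pr[\text{no witness}]\le\Oh(\eta+\lambda/P)+\exp\big(-u\eta^2\lambda/(2P)\big).
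\end{equation}

We always have $\psi(u)\le\log(Pk^2)=\Oh(\sqrt k)$.
Now let $u\ge P/k$.
Taking $\eta=1/k$ and $\lambda=k^4$ in \eqref{eq:witness} gives $p-\tilde p\le k^4$ with probability $1-\Oh(1/k)$.
Next, with probability $1-\Oh(1/k)$ the class of $\hat X$ is not the first, $p>P/k$, and $Y$ is not the first value of its band.
Then $\tilde q=q$ as soon as some sample has the first class, piece at most $P/k$, and second coordinate $Y-1$.
Each sample does so with probability $k^{-5}$, and $u\ge k^6$.
So $\tilde q=q$ with probability $1-\Oh(1/k)$, and $\psi(u)=\Oh(z)$.

Finally let $u\ge z^7P$, and take $\eta=\lambda=z^{-2}$.
With probability $1-\Oh(z^{-2})$ there is a witness and the interval $[A-\lambda\Lambda,A)$ lies in the piece $p$, so that $\tilde p=p$.
Describe $(p,q)$ by saying whether it equals $(\tilde p,\tilde q)$, or has $q=\tilde q$ and $0<p-\tilde p\le k^4$, or neither, and then giving the missing value.
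This shows $\psi(u)=\Oh(z^{-2}\log z+z^{-2}\cdot z+k^{-1}\sqrt k)=\Oh(1/z)$.

The ranges $u<P/k$ and $u<z^7P$ make up at most a $1/k$ and a $z^{-2}$ fraction of all $u$, so the average is $\Oh(1/z)$.
\end{proof}

\begin{property}\label{prop:count}
$I(\bar X_{\le s};\sigma\mid Z)\ge s\,\big(\log(c/k)-\Oh(1/z)\big)$.
\end{property}
\begin{proof}
Let $\xi$ be the list of pieces and letters of the $s$ samples.
By (S2), the left side is at least $I(\xi;\sigma\mid Z)\ge I(\xi;\sigma)-I(Z;\sigma)$, and $I(Z;\sigma)\le Q\le s/z$.
The pieces and classes of the samples are independent of $\sigma$, and together with $\sigma$ they determine the letters.
So $I(\xi;\sigma)$ is the entropy of the letters given all pieces and classes.

Reveal the letters one at a time.
For the current sample, let $x$ be the fraction of the pieces in its strip that contain an earlier sample of its class.
Then $\Ex x\le s/(Pk)=z^9/k$.
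Given $x$, the sample avoids these pieces with probability $1-x$, and then its letter is uniform among $(1-x)c/k$ possibilities.
So its contribution is at least
\[
\Ex\big[(1-x)\log((1-x)c/k)\big]\ge\log(c/k)-(\log c+2)\,\Ex x=\log(c/k)-\Oh(z^9/\sqrt k).\qedhere
\]
\end{proof}

Put $h'=\frac1sH(\bar X_{\le s}\mid Z,\sigma)$.
The two properties give $H(X\mid Z)\ge h'+\log(c/k)-\Oh(1/z)$.
Since $\log k=z$, it remains to prove
\begin{equation}\label{eq:goal}
h'\ge h^*+z-\Oh(1/z).
\end{equation}

\subsection{Revealing the periods}

We may assume that $h'\le h^*+z$.
Let $W=(Z,\sigma,\bar X_{\le s})$.
The samples are exchangeable and conditioning does not increase entropy, so the chain rule gives
\begin{equation}\label{eq:W}
H(\bar X\mid W)\le h'\le h^*+z\qquad\text{and}\qquad H(\bar X_{\le s}\mid Z,\sigma,r)\ge sh^*.
\end{equation}
Thus $I(\bar X_{\le s};r\mid Z,\sigma)\le sz$.
Also $I(Z,\sigma;r)=I(Z;r\mid\sigma)\le Q$.
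By (E1),
\begin{equation}\label{eq:ranks}
\frac1P\sum_{p}I(W;r_p)\le2z^{10}.
\end{equation}
A rank has entropy $z^{20}$, so a typical rank is still mostly hidden.

Next we pin.
Let $\Theta_u=(W,r,\hat X_{s+1},\ldots,\hat X_{s+u})$.
Telescoping and \eqref{eq:W} give
\[
\sum_{u=0}^{S-s-1}I(\hat X;\hat X_{s+u+1}\mid\Theta_u)\le H(\hat X\mid W)-h^*\le z+\log(wk^3)\le w.
\]
Fix a $u$ whose term is at most $2w^{-29}$, and let $\Theta=\Theta_u$.
Note that $\Theta$ determines $Z$ and $\alpha$, and that two actual samples never violate (S3).
By (E3), two independent draws from the law of $\hat X$ given $\Theta$ violate (S3) with probability at most $w^{-14}$, on average over $\Theta$.
Call a value $\theta$ \emph{reliable} if for it this probability is at most $w^{-13}$.
Then $\Theta$ is reliable with probability at least $1-1/w$.

The relation $\prec$ compares positions only when letters and second coordinates are ordered in the same way.
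To arrange this, let $i$ be the class of $\hat X$ and define
\[
J=\big(p,\ (q-i)\bmod k^2\big).
\]
By (S1), $J$ is uniform on $Pk^2\le w$ values and independent of $\Theta$.
Given $J$ and $\Theta$, the position $A$ is uniform in the piece $p$.
Given $Z$, the variables $\bar X$ and $(X,J)$ determine each other.
Hence
\begin{equation}\label{eq:info}
I(X;\Theta\mid W,J)=H(\bar X\mid W)-H(\bar X\mid\Theta)\le h'-h^*\le z.
\end{equation}
So \eqref{eq:goal} follows if we show that the left side is at least $z-\Oh(1/z)$.

Call $J$ \emph{regular} if its second component is at most $k^2-k$, which has probability at least $1-1/k$.
For samples with the same regular $J$, the band increases with the class.
For two such samples, (S3) says:
\begin{equation}\label{eq:cmp}
\text{if the first has the smaller class, then}\quad X\prec X'\iff A<A'.
\end{equation}

Fix values of $W$ and $J$, and thereby the piece $p$.
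Let $\nu$ be the resulting law of $X$.
Let $\mu_\theta$ be its law when also $\Theta=\theta$, and let $r(\theta)$ be the value of $r_p$ in $\theta$.
Define
\[
F_\theta=\{x:\ 0<\nu(x)/w\le\mu_\theta(x)\le w\nu(x)\}
\]
if $J$ is regular, $\theta$ is reliable, and $\Pr[r_p=r(\theta)\mid W]\le R^{-1/2}$.
Otherwise put $F_\theta=\emptyset$.

\begin{property}\label{prop:overlap}
If $r(\theta)<r(\theta')$, then $\mu_{\theta'}(F_\theta\cap F_{\theta'})\le1/k+2/k^2$.
\end{property}
\begin{proof}
Assume that $F=F_\theta\cap F_{\theta'}$ is non-empty.
On $F$ we have $\mu_{\theta'}\le w^2\mu_\theta$.
Under either of $\theta,\theta'$, two independent samples with our value of $J$ violate \eqref{eq:cmp} with probability at most $w^2\cdot w^{-13}=w^{-11}$.
Call the runs of the piece under $\theta$ \emph{coarse}, and those under $\theta'$ \emph{fine}.
There are $kN$ coarse and $kN'$ fine runs, where $N'\ge k^2N$.

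Draw a label $x$ together with a position under $\theta'$.
If $x\in F$, draw a second position from the law of $A$ under $\theta$ given $X=x$.
This selects a fine run and a coarse run, and by (S2) they have the same class.
Call a pair of runs \emph{heavy} if it is selected with probability at least $w^{-3}$.
The other pairs have total probability at most $1/w$.

We claim that two heavy pairs of different classes have their fine runs and their coarse runs in the same order.
Otherwise, two independent repetitions of the experiment would violate \eqref{eq:cmp}, under $\theta'$ or under $\theta$, with probability at least $w^{-6}$.
But each outcome of $x$ and its second position is at most $w^2$ times as likely as under $\theta$.
So that probability is at most $(1+w^4)w^{-11}<w^{-6}$, which proves the claim.

List from left to right the fine runs that belong to a heavy pair, and cut the list into maximal stretches of one class.
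Choose one heavy pair from each stretch.
By the claim their coarse runs strictly increase, so there are at most $kN$ stretches.
A stretch of $l$ listed runs spans more than $(l-1)k$ fine runs, and these spans are disjoint.
Hence the list has at most $N'+kN$ runs.
Each of them has probability $1/(kN')$, and so $\mu_{\theta'}(F)\le1/k+N/N'+1/w\le1/k+2/k^2$.
\end{proof}

Now let $W$ and $J$ be random again.
Apply (E2) with $\Gamma=w$ to \eqref{eq:info}, and with $\Gamma=\sqrt R$ to \eqref{eq:ranks}.
Adding the probabilities that $J$ is not regular and that $\Theta$ is not reliable, we get
\[
\Pr[X\notin F_\Theta]\le\frac1w+\frac{z+1}{\log w}+\frac{2z^{10}+1}{z^{20}/2}+\frac1k+\frac1w=\Oh(z^{-10}).
\]
So with probability $1-\Oh(z^{-6})$ over $(W,J)$, the conditional probability of $X\notin F_\Theta$ is at most $z^{-4}$.
For these values Lemma~\ref{lem:mix} applies with $\eps=z^{-2}$, $\rho=1/k+2/k^2$ and $\gamma=R^{-1/2}$, and gives mutual information at least $z-\Oh(1/z)$.
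Averaging yields $I(X;\Theta\mid W,J)\ge z-\Oh(1/z)$.
This proves \eqref{eq:goal}, and with it Lemma~\ref{lem:word}.

\section{Final Lower Bound of $3\log n-\Oh(1)$}\label{sec:lower}

\subsection{Configurations and auxiliary points}

A \emph{configuration} $\Conf$ is a set of \emph{items} with two linear orders $<_a,<_b$ and integer heights $t(v)\ge0$.
Its \emph{variation} $\var(\Conf)$ is the sum, over both orders, of $|t(u)-t(v)|$ for all consecutive items $u,v$.

\begin{lemma}\label{lem:embed}
Let $\Conf$ have heights at most $B$, and let $n\ge|\Conf|+2\var(\Conf)+2B+1$.
There is a connected permutation graph with $n$ vertices, among them the items, with the following property.
Let $u,v$ be distinct items with $\Delta=t(v)-t(u)\ge0$, named so that $u<_av$ if $\Delta=0$.
Then $d(u,v)=2\Delta+2$ if $u$ precedes $v$ in both orders, and $d(u,v)=2\Delta+1$ otherwise.
\end{lemma}
\begin{proof}
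Represent the orders by distinct numbers $a(v),b(v)\in(0,1)$, and place $v$ at $(2t(v)+a(v),\,2t(v)+b(v))$.
A \emph{helper} of level $i$ and phase $f\in(0,1)$ is the point $(i+f,\,i+1+f)$ for even $i$, and $(i+1+f,\,i+f)$ for odd $i$.
It is adjacent to all helpers of level $i+1$ with a smaller phase.
An item $v$ is adjacent to the helpers of level $2t(v)$ with phase below $a(v)$, and to those of level $2t(v)-1$ with phase above $a(v)$.
A \emph{chain} consists of helpers of consecutive levels whose phases decrease as the level grows.
All phases below are chosen distinct from each other and from all $a(v),b(v)$.

Add a chain of levels $0,\ldots,2B$ with phases below all $a(v)$.
It connects the graph and gives $d(u,v)\le2\Delta+2$.
Next, for all consecutive items $v'<_au'$ with $t(v')>t(u')$, add a chain of levels $2t(u'),\ldots,2t(v')-1$ with phases between $a(v')$ and $a(u')$.
Do the same for $<_b$, with the two coordinates exchanged.
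Reach exactly $n$ points by adding further helpers adjacent to some item.

Suppose that $\Delta>0$ and $v<_au$, and walk backwards along $<_a$ from $u$ to $v$.
For each $i$ with $2t(u)\le i<2t(v)$, the first step that reaches a height above $i/2$ supplies a helper of level $i$.
These helpers form a chain, so $d(u,v)\le2\Delta+1$.
The case $v<_bu$ is symmetric.
For $\Delta=0$, the items are adjacent exactly when the orders disagree.

It remains to bound the distance from below when $\Delta>0$.
All points satisfy $|p_x-p_y|\le1$.
Let $(x_0,y_0)=u$ and $(x_{j+1},y_{j+1})=(y_j+1,x_j+1)$.
We claim that every point $p$ within distance $j+1$ of $u$ has $p_x\le x_j$ or $p_y\le y_j$.
This is clear for $j=0$.
Since $|x_j-y_j|\le1$, either inequality implies both $p_x\le x_{j+1}$ and $p_y\le y_{j+1}$.
A neighbour of $p$ is smaller than $p$ in one coordinate, so the claim follows by induction.
Taking $j=2\Delta-1$ gives $d(u,v)>2\Delta$.
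If $u$ precedes $v$ in both orders, then $j=2\Delta$ gives $d(u,v)>2\Delta+1$.
\end{proof}

Cut $<_a$ into $M$ equal intervals, called columns, and $<_b$ into $M$ equal intervals, called rows.
A configuration is \emph{$M$-balanced} if all $M^2$ intersections of a row and a column have the same size.
Its \emph{inversion graph} joins the items on which the orders disagree.
The next lemma supplies the innermost instance.

\begin{lemma}\label{lem:base}
Let $M\ge2$ and $m\ge2M^2$ be powers of two.
There is a random $M$-balanced configuration on the set $[m]$, with all heights $0$, whose inversion graph has entropy at least $2m\log m-\Oh(m)$.
\end{lemma}
\begin{proof}
Choose uniformly among the $M$-balanced configurations in which, along every column, the items come alternately from odd and even rows, and along every row, alternately from odd and even columns.
Assigning the items to intersections first and ordering them afterwards, we count at least
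\[
\frac{m!}{((m/M^2)!)^{M^2}}\,\big((m/2M)!\big)^{4M}\ge\Big(\frac{M^2}{e}\Big)^m\Big(\frac{m}{2eM}\Big)^{2m}=m^{2m}2^{-\Oh(m)}
\]
of them.
It suffices to recover the configuration from its graph and $\Oh(m)$ further bits.

These bits specify the items of the first row together with their columns, the items of the first column together with their rows, and the parities of the row and the column of every item.
For an item $v$ outside the first row, adjacency tells which items of the first row precede it in $<_a$.
The last column containing one of them ($0$ if there is none) is the column of $v$ or the previous one, and parity decides which.
Rows are found in the same way.
Now adjacency gives the order $<_a$ of any two items in different rows.
This covers all consecutive items of a column, so $<_a$ is determined, and likewise $<_b$.
\end{proof}

\subsection{The hard distribution}

Fix a sufficiently large even constant $z_1$, and let $z_{i+1}=z_i^{22}$.
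Until the last paragraph of this section, implied constants do not depend on $z_1$, and $n$ is large in terms of $z_1$.
Let $k_i,Q_i$ be the parameters of Section~\ref{sec:words} for $z_i$.
Level $j$ of the construction uses the alphabet size $c_j=\sqrt{Q_{2j-1}}$, a random $(z_{2j-1},c_j)$-word $\alpha_j$, and a random $(z_{2j},c_j)$-word $\beta_j$.
Their remaining parameters are denoted by $w_i,S_i$ for $i=2j-1,2j$.
Since $\log\log Q_i=z_i/2$, we have
\begin{equation}\label{eq:growth}
S_i\le Q_{i+1}^{0.1},\qquad k_{i+1}^3\le Q_i^{0.1},\qquad \log Q_{i+4}\le Q_i^{0.1}.
\end{equation}
In particular, $c_j$ is an admissible alphabet size for both words.

Let $L$ be the least integer with $Q_{2L-1}^{0.1}\ge\log n$.
Then $z_{2L+3}=(\log\log\log n)^{\Oh(1)}$, and so $Q_1Q_2\cdots Q_{2L+3}=n^{o(1)}$.
Put $\delta=1/(10w_2)$ and $K_j=Q_{2j+3}$ for $j<L$, and define
\[
B_{L+1}=1,\qquad B_j=(c_j+1)K_jB_{j+1}.
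\]
Let $K_L$ be the largest integer for which $B_1\le\delta n$.
Let $m$ be the largest power of two with $mc_1\cdots c_L\le\delta n$.
Both are $n^{1-o(1)}$, and for all $j\le L$ we have
\begin{equation}\label{eq:K}
K_j\ge Q_{2j+3},\qquad\log K_j\le Q_{2j-1}^{0.1}.
\end{equation}

All random choices below are independent.
Let $\Conf_{L+1}$ be given by Lemma~\ref{lem:base} with $M=w_{2L}$.
For $j=L,\ldots,1$, the configuration $\Conf_j$ consists of $c_j$ identical copies of $\Conf_{j+1}$.
Its items are the pairs $(\chi,v)$ with $\chi\in[c_j]$ and $v\in\Conf_{j+1}$.
\begin{itemize}
\item For each $\chi$, choose $\tau_j(\chi)$ uniformly from $\{(\chi-1)K_j,\ldots,\chi K_j-1\}$.
The height of $(\chi,v)$ is $\tau_j(\chi)B_{j+1}+t(v)$.
\item Cut the order $<_a$ of each copy into $w_{2j-1}/c_j$ equal \emph{blocks}.
To obtain the new order $<_a$, replace the $l$-th occurrence of $\chi$ in $\alpha_j$ by the $l$-th block of copy $\chi$, for all $l$ and $\chi$.
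\item Obtain $<_b$ from $\beta_j$ in the same way, with $w_{2j}/c_j$ blocks per copy.
\end{itemize}
Put $g_j=K_jB_{j+1}$ and $g_{L+1}=1$.
By induction, heights in $\Conf_j$ are at most $B_j-g_j$.
In particular, a copy with a smaller letter lies entirely lower.
Finally, $\Conf_0$ consists of two copies of $\Conf_1$.
The second is lifted by $B_1$ and follows the first in both orders.

\begin{property}\label{prop:size}
Lemma~\ref{lem:embed} realises $\Conf_0$ in a connected permutation graph with $n$ vertices.
\end{property}
\begin{proof}
Consecutive items of a block are consecutive in their copy, so $\var(\Conf_j)\le c_j\var(\Conf_{j+1})+2w_{2j}B_j$.
By \eqref{eq:growth} and \eqref{eq:K},
\[
\var(\Conf_1)\le2\sum_{j}w_{2j}\,c_1\cdots c_{j-1}B_j\le2B_1\sum_j\frac{w_{2j}}{K_1\cdots K_{j-1}}\le2B_1(w_2+1).
\]
Moreover, $\var(\Conf_0)\le2\var(\Conf_1)+4B_1$, there are at most $2\delta n$ items, and heights are at most $2B_1$.
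So the lemma needs at most $(8w_2+22)\delta n+1\le n$ vertices.
\end{proof}

For an item of $\Conf_j$, its \emph{$\alpha$-coordinates} $(A,Y)$ are the number of its block in $<_a$, and the number of its interval when $<_b$ is cut into $k_{2j-1}^3$ equal intervals.
Its \emph{$\beta$-coordinates} are defined with the orders exchanged and with $k_{2j}^3$ intervals.

\begin{property}\label{prop:uniform}
For every outcome of the construction, the $\alpha$-coordinates of a uniformly random item of $\Conf_j$ are uniformly distributed, and so are its $\beta$-coordinates.
\end{property}
\begin{proof}
Let $M'\le Q_{2i-1}$ be a power of two, and cut one of the orders into $M'$ equal intervals.
Every strip contains all letters equally often, so $(\chi,v)$ gets the same interval number in $\Conf_i$ as $v$ does in $\Conf_{i+1}$.
Applying this for $i=j+1,\ldots,L$ shows that $\Conf_{j+1}$ is $w_{2j}$-balanced.
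Applying it for $i=j$, which \eqref{eq:growth} allows, shows that the coordinate $Y$ of $(\chi,v)$ is an interval number of $v$ in one order of $\Conf_{j+1}$.
The coordinate $A$ corresponds bijectively to the pair formed by $\chi$ and the block of $v$ in the other order.
In both orders the number of parts divides $w_{2j}$, so $(A,Y)$ is uniform.
\end{proof}

\subsection{Adding up the levels}

Fix a scheme for connected permutation graphs with $n$ vertices that uses $U$ distinct labels.
We may assume that $U\le n^3$.
For each outcome of $\Conf_0$, fix a graph from Property~\ref{prop:size} and its labeling.
Choose a uniformly random item $V=(\chi_0,\chi_1,\ldots,\chi_L,v)$ of $\Conf_0$, where $\chi_0\in[2]$ and $v\in[m]$, and let $X=\ell(V)$.

We write a \emph{transcript} in rounds.
In round $0$ we write the label of the \emph{anchor}, a uniformly random item of the copy of $\Conf_1$ that does not contain $V$, and then we write $\chi_0$.
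In round $j\ge1$, the \emph{current copy} is the copy of $\Conf_j$ containing $V$.
We write, in this order:
\begin{enumerate}
\item the \emph{offset}, which is the total amount by which the current copy is lifted, minus the height of the anchor, rounded down to a multiple of $g_{j+1}$;
\item the function $\tau_j$;
\item the word $\alpha_j$, and then the label and $\alpha$-coordinates of each of $S_{2j-1}$ fresh independent uniform items of the current copy;
\item the word $\beta_j$, and then the label and $\beta$-coordinates of each of $S_{2j}$ further such items;
\item the letter $\chi_j$.
\end{enumerate}
Until the last step of the round, $V$ is uniform in the current copy given $\Conf_0$ and the transcript.
Here and below, conditioning on $\Conf_0$ includes all random choices of its construction.

\begin{property}\label{prop:decode}
From step 1 of round $j$ on, the transcript and the label of an item $(\chi,u)$ of the current copy determine its height relative to the anchor, as well as $\tau_j(\chi)$ and $\chi$.
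\end{property}
\begin{proof}
By Lemma~\ref{lem:embed}, the distance to the anchor gives the absolute value of the relative height, and $\chi_0$ gives its sign.
Subtracting the offset leaves $\tau_j(\chi)B_{j+1}+t(u)+o$ with $0\le o<g_{j+1}$.
As $t(u)+o<B_{j+1}$, this determines $\tau_j(\chi)$, and hence $\chi$.
\end{proof}

Let $Z_j$ be the transcript after round $j$, and put
\[
e_j=H(X\mid Z_j),\qquad E_j=2\log m+\sum_{i=j+1}^{L}\log(c_i^3K_i).
\]
We will show that $e_j\ge E_j-\Oh(1)$.
Since $\prod_i(1+1/c_i)\le2$, the choice of $m$ and $K_L$ gives
\begin{equation}\label{eq:E}
E_0\ge3\log(\delta n)-\Oh(1),\qquad\text{and hence}\qquad 3\log n-E_j=\Oh(\log K_j)\ \text{ for } j\ge1.
\end{equation}

\begin{property}\label{prop:last}
$e_L\ge E_L-C$ for an absolute constant $C$.
\end{property}
\begin{proof}
The last coordinate $v$ of $V$ is uniform and independent of $(\Conf_0,Z_L)$.
Conditioning on it and using subadditivity, we see that $me_L$ is at least the joint entropy, given $Z_L$, of the $m$ labels $\ell(\chi_0,\ldots,\chi_L,u)$ for $u\in[m]$.
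These labels determine the inversion graph of $\Conf_{L+1}$.
By Lemma~\ref{lem:base}, $me_L\ge2m\log m-\Oh(m)-H(Z_L)$.
Finally, $H(Z_L)=\Oh(S_{2L}\log n)=n^{o(1)}\le m$.
\end{proof}

A single label may have $3\log n$ bits, far more than the entropy of the outer levels.
So the length of the transcript is no use in bounding what it reveals about them.
Instead we use the induction hypothesis, which says that almost all of a label is taken up by the inner levels.

\begin{property}\label{prop:leak}
Let $j\ge1$ and suppose that $e_j\ge E_j-C-1$.
Let $T$ be $\tau_j$, $\alpha_j$ or $\beta_j$, and let $Z$ be the part of the transcript that precedes $T$.
Then $I(Z;T)$ is $\Oh(Q_{2j-1}^{0.2})$, $\Oh(Q_{2j-1}^{0.6})$ or $\Oh(Q_{2j}^{0.2})$, respectively.
\end{property}
\begin{proof}
Split $Z$ into entries, each of which is a label, a pair of coordinates, an offset, a single letter, or a single value of some $\tau_i$.
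By \eqref{eq:growth}, their number is $\Oh(Q_{2j-1}^{0.1})$, $\Oh(c_j)$ or $\Oh(Q_{2j}^{0.1})$, respectively.
By the chain rule and \eqref{eq:K}, it suffices to show that each entry gives $\Oh(\log K_j)$ bits of information about $T$, conditioned on the part $Z'$ before it.

An entry other than a label has only $K_j^{\Oh(1)}$ possible values; the offset of round $i$ has $\Oh(B_1/g_{i+1})$.
For a label $X'$, the triples $(X',Z',T)$ and $(X,Z',T)$ have the same law.
This holds for the anchor too, since it is the first entry and is uniform among all items.
Both $Z'$ and $T$ are parts of $Z_j$, so by \eqref{eq:E},
\[
I(X';T\mid Z')\le\log U-H(X\mid Z',T)\le3\log n-e_j=\Oh(\log K_j).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:level}
If $j\ge1$ and $e_j\ge E_j-C-1$, then $e_{j-1}\ge e_j+\log(c_j^3K_j)-\Oh(1/z_{2j-1})$.
\end{lemma}
\begin{proof}
We follow the entropy of $X$ given the transcript through round $j$.
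In each step, $Z$ denotes the transcript before that step.
Step 1 does not increase the entropy.

In step 2, the pair $(\chi_j,\tau_j(\chi_j))$ is a function of $(X,Z)$, and $\chi_j$ is uniform and independent of $(Z,\tau_j)$.
So the entropy drops by
\[
I(X;\tau_j\mid Z)\ge\frac1{c_j}\sum_{\chi}H(\tau_j(\chi)\mid Z)\ge\log K_j-\frac{I(Z;\tau_j)}{c_j}\ge\log K_j-\Oh(Q_{2j-1}^{-0.3}).
\]

In step 3 we apply Lemma~\ref{lem:word} with $\Env=(\Conf_0,Z)$.
The samples are $V$ and the items drawn in this step, with their labels and $\alpha$-coordinates.
Properties~\ref{prop:uniform} and~\ref{prop:decode} give (S1) and (S2), and Property~\ref{prop:leak} gives $I(Z;\alpha_j)\le Q_{2j-1}$.
Define $x\prec x'$ to mean that the relative height decoded from $x$ is smaller than that decoded from $x'$, and the distance decoded from $x,x'$ is even.
By Lemma~\ref{lem:embed}, this holds exactly when the first item is lower than the second and precedes it in both orders.
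A smaller letter implies a lower height, so (S3) holds.
The entropy therefore drops by at least $\log c_j-\Oh(1/z_{2j-1})$.

Step 4 is the same with the orders exchanged, and gives a drop of at least $\log c_j-\Oh(1/z_{2j})$.
In step 5, the letter $\chi_j$ is a function of $(X,Z)$ and is uniform given $Z$, so the drop is exactly $\log c_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
For a large enough $z_1$, the error terms of Lemma~\ref{lem:level} sum to at most $1$ over all $j$.
Starting from Property~\ref{prop:last}, we can thus apply the lemma for $j=L,\ldots,1$ in turn, as its hypothesis is preserved.
This gives $e_0\ge E_0-C-1$, and by \eqref{eq:E},
\[
\log U\ge H(X)\ge e_0\ge3\log(\delta n)-\Oh(1).
\]
Since $\delta$ is a constant, $U=\Omega(n^3)$.
There are fewer than $2^{b+1}$ strings of length at most $b$, so some label has at least $3\log n-\Oh(1)$ bits.
\end{proof}

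\section{Conclusion}

Permutation graphs with $n$ vertices need $\Theta(n^3)$ distinct distance labels, whether or not they are required to be connected.
The additive constant in our lower bound is enormous, and we have made no attempt to optimise it.
The proof does not directly cover interval graphs, whose distances compare left endpoints with right endpoints instead of comparing two separate orders.
We leave open whether their optimal size is also $3\log n\pm\Oh(1)$.

\begin{thebibliography}{99}

\bibitem{ADK} S.~Alstrup, S.~Dahlgaard, and M.~B.~T. Knudsen.
Optimal induced universal graphs and adjacency labeling for trees.
\emph{J. ACM}, 64(4), 2017.

\bibitem{AGHP} S.~Alstrup, I.~L. G{\o}rtz, E.~B. Halvorsen, and E.~Porat.
Distance labeling schemes for trees.
In \emph{ICALP}, 2016. arXiv:1507.04046.

\bibitem{AKTZ} S.~Alstrup, H.~Kaplan, M.~Thorup, and U.~Zwick.
Adjacency labeling schemes and induced-universal graphs.
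In \emph{STOC}, 2015.

\bibitem{BG} F.~Bazzaro and C.~Gavoille.
Localized and compact data-structure for comparability graphs.
\emph{Discret. Math.}, 309(11):3465--3484, 2009.

\bibitem{BM} B.~Bukh and J.~Ma.
Longest common subsequences in sets of words.
\emph{SIAM J. Discret. Math.}, 28(4), 2014.

\bibitem{FGNW} O.~Freedman, P.~Gawrychowski, P.~K. Nicholson, and O.~Weimann.
Optimal distance labeling schemes for trees.
In \emph{PODC}, 2017.

\bibitem{GP} C.~Gavoille and C.~Paul.
Optimal distance labeling for interval graphs and related graph families.
\emph{SIAM J. Discret. Math.}, 22(3):1239--1258, 2008.

\bibitem{GPPR} C.~Gavoille, D.~Peleg, S.~P\'erennes, and R.~Raz.
Distance labeling in graphs.
\emph{J. Algorithms}, 53(1), 2004.

\bibitem{GJ} P.~Gawrychowski and W.~Janczewski.
Optimal distance labeling for permutation graphs.
In \emph{ICALP}, 2025. arXiv:2407.12147.

\bibitem{HMNWW} M.~He, J.~I. Munro, Y.~Nekrich, S.~Wild, and K.~Wu.
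Distance oracles for interval graphs via breadth-first rank/select in succinct trees.
In \emph{ISAAC}, 2020.

\bibitem{HW} M.~He and K.~Wu.
Closing the gap: Minimum space optimal time distance labeling scheme for interval graphs.
In \emph{CPM}, 2024.

\bibitem{KNR} S.~Kannan, M.~Naor, and S.~Rudich.
Implicit representation of graphs.
\emph{SIAM J. Discret. Math.}, 5(4), 1992.

\bibitem{KKP} M.~Katz, N.~A. Katz, and D.~Peleg.
Distance labeling schemes for well-separated graph classes.
\emph{Discret. Appl. Math.}, 145(3), 2005.

\bibitem{MS} R.~M. McConnell and J.~P. Spinrad.
Modular decomposition and transitive orientation.
\emph{Discret. Math.}, 201, 1999.

\bibitem{Montanari} A.~Montanari.
Estimating random variables from random sparse observations.
\emph{Eur. Trans. Telecommun.}, 19(4), 2008.

\bibitem{Peleg} D.~Peleg.
Informative labeling schemes for graphs.
\emph{Theor. Comput. Sci.}, 340(3), 2005.

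\bibitem{RT} P.~Raghavendra and N.~Tan.
Approximating CSPs with global cardinality constraints using SDP hierarchies.
In \emph{SODA}, 2012.

\end{thebibliography}

\end{document}
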